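\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Ud}{\dot{\mathbf{U}}}
\newcommand{\Bd}{\dot{\mathbf{B}}}
\newcommand{\Sch}{\mathbf{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sqbinom}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}

\begin{document}
\title[The presentation of generalized $q$-Schur algebras]
{A short proof of the presentation of\\ generalized $q$-Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B37, 17B10, 20G43}
\keywords{Generalized Schur algebras, quantized enveloping algebras,
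Verma modules, complete reducibility}

\begin{abstract}
We give a short proof of Doty's presentation of generalized Schur
algebras and their quantizations. Earlier proofs quote the complete
reducibility of finite-dimensional modules. We obtain it along the way,
from a rank one formula and two extremal choices in Verma modules. No
Casimir element, invariant form or specialization is needed, and the
classical and quantum cases have the same proof.
\end{abstract}
\maketitle

\parskip=2pt

\section*{Introduction}

Donkin \cite{Donkin} attached a generalized Schur algebra to each
finite saturated set $\pi$ of dominant weights. In characteristic zero
it is the quotient $\U/I$ of the enveloping algebra by the annihilator
of the modules whose composition factors are simple modules
$\Lambda_\lambda$ with $\lambda\in\pi$. The same definition applies to
a quantized enveloping algebra. Doty \cite{Doty} wrote down an algebra
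$\Sch(\pi)$ by generators and relations and proved that
\[
 \Sch(\pi)\;\simeq\;\prod_{\lambda\in\pi}\End(\Lambda_\lambda)
 \;\simeq\;\U/I ,
\]
in both settings. In the quantum setting he also identified
$\Sch(\pi)$ with the quotient $\Ud/\Ud[P]$ of Lusztig's modified
algebra, where $P$ consists of the dominant weights outside $\pi$. Our
aim is to prove these statements by an elementary argument; they are
Theorems \ref{main}, \ref{UI} and \ref{Udot} below.

The difficult point is that $\Sch(\pi)$ is semisimple. For all $\pi$
together, this is equivalent to the complete reducibility of
finite-dimensional weight modules, and the earlier proofs import that
theorem. It is quoted in \cite{Doty}, and again in the extension to
arbitrary root data by Doty, Giaquinto and Sullivan \cite{DGS}. Its
quantum form is usually obtained from the quantum Casimir operator,
which is built from the quasi-$R$-matrix \cite[Chapters 4,
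6]{Lusztig}, or by comparison with the classical case \cite[Chapter
5]{Jantzen}. The treatment closest to ours is that of Doty and
Giaquinto \cite{DG}. They work directly from the presentation, and
show that the Serre relations are redundant, but they appeal to Weyl's
theorem for semisimple Lie algebras to see that the cell modules are
simple.

We use none of these results. Semisimplicity comes from two
observations, each proved in a few lines. First, a maximal vector of
dominant weight $\mu$ in a Verma module $M(\kappa)$ can be pushed down
by simple reflections until it yields $w_0\cdot\mu\le w_0\cdot\kappa$.
Since $w_0$ reverses the order, $\mu=\kappa$. Second, if $\kappa>\mu$
is minimal such that $\Lambda_\mu$ is a subquotient of $M(\kappa)$,
then duality produces a maximal vector of weight $\mu$ in $M(\kappa)$.
Together they show that a finite-dimensional highest weight module is
simple. The only structural fact about $\U$ that enters is its
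triangular decomposition. The argument is the same at $q=1$ and at any
$q$ which is not a root of unity, so the classical case needs no
separate treatment. We also do without Lusztig's computation of the
dimension of $\Ud/\Ud[P]$, which is used in \cite{Doty}.

The individual devices are old. The reflection step in Proposition
\ref{reflect} is the one used to prove Verma's embedding theorem
\cite{Verma}, \cite[Chapter 4]{HumO}. The use of duality to split
extensions is standard \cite[Chapter 3]{HumO}. The statements in
\S\ref{verma} are also well known, the two propositions as
consequences of the action of the center. What we have not seen
elsewhere is the combination of the two observations above as a
substitute for the center.

The algebra is defined in \S\ref{Spi}, and \S\ref{recollect} lists the
standard facts we need. The heart of the proof is \S\ref{verma}. The
presentation is deduced in \S\S\ref{GqSA}--\ref{modified}. In
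\S\ref{basechange} we recover the consequences concerning cellularity
and quasiheredity. Those rely on the theory of the canonical basis, as
they do in \cite{Doty}, and we claim no simplification of that theory.

\section{The algebra $\Sch(\pi)$}\label{Spi}

\subsection{}
Fix a Cartan matrix $(a_{ij})_{1\le i,j\le n}$ of finite type, and
$d_i\in\{1,2,3\}$ making $(d_ia_{ij})$ symmetric. Let $X$ be the weight
lattice, $\alpha_1,\dots,\alpha_n$ the simple roots, and $W$ the Weyl
group. For $\lambda\in X$ put
$\lambda_i=\langle\alpha_i^\vee,\lambda\rangle$, so that
$(\alpha_j)_i=a_{ij}$ and $s_i\lambda=\lambda-\lambda_i\alpha_i$. The
set of dominant weights is $X^+$, and $\mu\le\lambda$ means
$\lambda-\mu\in\sum_i\N\alpha_i$. Throughout, $\pi$ is a finite subset
of $X^+$ which is \emph{saturated}: it contains every dominant weight
lying below one of its elements.

\subsection{}
Let $k$ be a field of characteristic zero, and let $q\in k^\times$ be
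either $1$ or not a root of unity. The two cases considered in
\cite{Doty} are $(k,q)=(\Q(v),v)$ and $(k,q)=(\Q,1)$. Put
$q_i=q^{d_i}$ and, for $r\in\Z$,
\[
 [r]_i=\frac{q_i^r-q_i^{-r}}{q_i-q_i^{-1}}\quad(q\ne1),
 \qquad [r]_i=r\quad(q=1).
\]
Then $[r]_i\ne0$ for $r\ne0$. Factorials and binomial coefficients are
formed from the $[r]_i$ in the usual way.

\subsection{}\label{relations}
The unital $k$-algebra $\Sch=\Sch(\pi)$ has generators $E_i,F_i$
($1\le i\le n$) and $1_\lambda$ ($\lambda\in W\pi$). With the
convention that $1_\lambda=0$ for $\lambda\in X-W\pi$, its defining
relations are
\begin{gather}
 1_\lambda1_\mu=\delta_{\lambda\mu}1_\lambda,\qquad
 \sum_{\lambda\in W\pi}1_\lambda=1, \tag{a}\\
 E_i1_\lambda=1_{\lambda+\alpha_i}E_i,\qquad
 F_i1_\lambda=1_{\lambda-\alpha_i}F_i\qquad(\lambda\in X), \tag{b}\\
 E_iF_j-F_jE_i=\delta_{ij}\sum_{\lambda\in W\pi}[\lambda_i]_i1_\lambda,
 \tag{c}\\
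 \sum_{s=0}^{1-a_{ij}}(-1)^s\sqbinom{1-a_{ij}}{s}_i
 F_i^{1-a_{ij}-s}F_jF_i^s=0\qquad(i\ne j), \tag{d}
\end{gather}
together with (d) for the $E$'s in place of the $F$'s. We call these
last two families the Serre relations.

\section{Recollections}\label{recollect}

\subsection{}\label{dot}
Each $W$-orbit in $X$ contains exactly one dominant weight, and this is
the greatest element of the orbit. The longest element $w_0$ is an
involution which sends simple roots to negatives of simple roots, and
so reverses $\le$. See \cite[\S\S10, 13]{Hum}.

Define $\rho$ by $\rho_i=1$ for all $i$, and put
$w\cdot\lambda=w(\lambda+\rho)-\rho$. Thus
$s_i\cdot\lambda=\lambda-(\lambda_i+1)\alpha_i$. Call $\lambda$
\emph{antidominant} if $\lambda_i<0$ for all $i$, that is, if
$-(\lambda+\rho)$ is dominant. By the facts just recalled, each orbit
$W\cdot\lambda$ contains exactly one antidominant weight, which is its
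least element. If $\lambda$ is dominant, this element is
$w_0\cdot\lambda$.

\subsection{}\label{weightmodules}
For $q\ne1$ let $\U$ be the quantized enveloping algebra over $k$. It
is generated by $E_i$, $F_i$ and commuting invertible elements $K_i$,
subject to the Serre relations and
\[
 K_iE_j=q_i^{a_{ij}}E_jK_i,\quad K_iF_j=q_i^{-a_{ij}}F_jK_i,\quad
 E_iF_j-F_jE_i=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}}.
\]
For $q=1$ let $\U$ be the enveloping algebra of the split semisimple
Lie algebra with Cartan matrix $(a_{ij})$ and Chevalley generators
$E_i,F_i,h_i$. In that case read $h_i$ for $K_i$, and $\lambda_i$ for
$q_i^{\lambda_i}$, in what follows.

A \emph{weight module} is a $\U$-module $Y=\bigoplus_{\lambda\in
X}Y_\lambda$ such that $K_i$ acts on $Y_\lambda$ by $q_i^{\lambda_i}$.
These scalars determine $\lambda$, so submodules and quotients are
again weight modules. Equivalently, a weight module is an $X$-graded
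vector space with operators $E_i,F_i$ of degrees $\alpha_i,-\alpha_i$,
which satisfy the Serre relations and
\begin{equation}\label{comm}
 (E_iF_j-F_jE_i)m=\delta_{ij}[\lambda_i]_i\,m\qquad(m\in Y_\lambda).
\end{equation}
Compare this with \ref{relations}, taking $Y_\lambda=1_\lambda Y$:
\emph{an $\Sch$-module is the same thing as a weight module all of
whose weights lie in $W\pi$.}

\subsection{}\label{triangular}
Let $\U^-$, $\U^0$, $\U^+$ be the subalgebras generated by the $F_i$,
the $K_i^{\pm1}$ (or $h_i$), and the $E_i$. The triangular
decomposition says that multiplication
$\U^-\otimes\U^0\otimes\U^+\to\U$ is bijective, and that $\U^0$ is a
Laurent polynomial ring in the $K_i$ (or a polynomial ring in the
$h_i$). For $q\ne1$ this is \cite[Theorem 4.21]{Jantzen}, proved by
direct computation with the relations. For $q=1$ it follows from the
Poincar\'e--Birkhoff--Witt theorem.

A \emph{maximal vector} is a nonzero weight vector $y$ killed by every
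$E_i$. Then $\U y=\U^-y$. For $\kappa\in X$, the Verma module
$M(\kappa)$ is the universal module generated by a maximal vector
$\eta_\kappa$ of weight $\kappa$. By the triangular decomposition it is
a free $\U^-$-module on $\eta_\kappa$. Its weights are $\le\kappa$, its
weight spaces are finite-dimensional, and
$M(\kappa)_\kappa=k\eta_\kappa$. Hence it has a unique maximal
submodule $R(\kappa)$, whose weights are $<\kappa$, and a unique simple
quotient $\Lambda_\kappa$.

\subsection{}\label{duality}
Let $Y$ be a weight module with finite-dimensional weight spaces. On
$Y^\tau=\bigoplus_\lambda Y_\lambda^*$ let $E_i$ act by the transpose
of $F_i$, and $F_i$ by the transpose of $E_i$. The Serre relations and
\eqref{comm} are preserved, so $Y^\tau$ is a weight module with the
same weights as $Y$. The contravariant functor $\tau$ is exact and
$Y^{\tau\tau}\simeq Y$. In particular $\Lambda_\kappa^\tau$ is simple
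with highest weight $\kappa$, so $\Lambda_\kappa^\tau\simeq
\Lambda_\kappa$.

We say that $\Lambda_\mu$ \emph{occurs} in $Y$ if it is isomorphic to a
subquotient of $Y$. It then occurs in $Y^\tau$, and for any submodule
$Z$ it occurs in $Z$ or in $Y/Z$.

\section{Maximal vectors in Verma modules}\label{verma}

\subsection{}
Let $m$ be a vector of weight $\lambda$ in a weight module. Since
$\sum_{s=0}^{r-1}[\lambda_i-2s]_i=[r]_i[\lambda_i-r+1]_i$, repeated use
of \eqref{comm} gives
\begin{equation}\label{rankone}
 E_iF_i^rm=F_i^rE_im+[r]_i[\lambda_i-r+1]_i\,F_i^{r-1}m\qquad(r\ge1).
\end{equation}
We say that an operator is \emph{nilpotent on $m$} if some power of it
kills $m$.

\begin{lem}\label{sl2}
Let $m\ne0$ have weight $\lambda$.

(i) If $E_im=0$ and $F_i$ is nilpotent on $m$, then the least $r$ with
$F_i^rm=0$ is $\lambda_i+1$. In particular $\lambda_i\ge0$.

(ii) If $E_i$ is nilpotent on $m$ and $F_i^rm=0$, then $r>\lambda_i$.

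(iii) If $m$ is maximal and $\lambda_i\ge0$, then $F_i^{\lambda_i+1}m$
is either zero or a maximal vector of weight $s_i\cdot\lambda<\lambda$.

(iv) If $F_i$ is nilpotent on $m$, it is nilpotent on every vector of
$\U^-m$.
\end{lem}

\begin{proof}
For the least $r$ in (i), formula \eqref{rankone} gives
$[r]_i[\lambda_i-r+1]_i=0$, so $r=\lambda_i+1$.

In (ii), formula \eqref{rankone} shows that $F_i^{r+1}E_im=0$, and by
induction $F_i^{r+t}E_i^tm=0$ for all $t$. Take the largest $t$ with
$E_i^tm\ne0$. Then (i), applied to $E_i^tm$, gives
$r+t>\lambda_i+2t$.

In (iii), $E_i$ kills the vector by \eqref{rankone}, and the other
$E_j$ kill it because they commute with $F_i$.

For (iv), let $j\ne i$. By \ref{relations}(d) and induction on $N$, the
element $F_i^NF_j$ is a linear combination of the $F_i^aF_jF_i^{N-a}$
with $a\le-a_{ij}$. So the vectors on which $F_i$ is nilpotent form a
subspace stable under every $F_j$.
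\end{proof}

\begin{lem}\label{injective}
Each $F_i$ acts injectively on each Verma module.
\end{lem}

\begin{proof}
All Verma modules are isomorphic to $\U^-$ as $\U^-$-modules. So it
suffices to show that $F_ix\ne0$ for nonzero homogeneous $x\in\U^-$.
Choose $\kappa$ so that the weight $\lambda$ of $x\eta_\kappa$ has
$\lambda_i\ge1$. Then $F_ix\eta_\kappa\ne0$ by Lemma \ref{sl2}(ii).
\end{proof}

\begin{prop}\label{reflect}
If $M(\kappa)$ contains a maximal vector of dominant weight $\mu$, then
$\mu=\kappa$.
\end{prop}

\begin{proof}
Among the maximal vectors of $M(\kappa)$ with weight in the finite set
$W\cdot\mu$, choose $u$ of minimal weight $\mu'$. If $\mu'_i\ge0$, then
$F_i^{\mu'_i+1}u$ would be a lower one, by Lemmas \ref{sl2}(iii) and
\ref{injective}. So $\mu'$ is antidominant, and $\mu'=w_0\cdot\mu$.

Now consider the maximal vectors $y\in M(\kappa)$ with weight in
$W\cdot\kappa$ such that $u\in\U y$; the vector $\eta_\kappa$ is one of
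them. Choose $y$ of minimal weight $\kappa'$. Suppose that
$\kappa'_i\ge0$, and put $y'=F_i^{\kappa'_i+1}y$, a maximal vector of
weight $s_i\cdot\kappa'<\kappa'$. By Lemma \ref{sl2}(iv), $F_i$ is
nilpotent on every vector of $\U y/\U y'$. The image of $u$ in this
quotient is killed by $E_i$, and $\mu'_i<0$, so the image is zero by
Lemma \ref{sl2}(i). Thus $u\in\U y'$, contrary to the choice of $y$.

Hence $\kappa'$ is antidominant, and so is the least element of
$W\cdot\kappa$. Since $u\in\U^-y$, we obtain
\[
 w_0\cdot\mu=\mu'\le\kappa'\le w_0\cdot\kappa .
\]
As $w_0$ reverses the order, $\kappa\le\mu$. But $\mu$ is a weight of
$M(\kappa)$, so $\mu=\kappa$.
\end{proof}

\begin{prop}\label{occur}
If $\mu$ is dominant and $\Lambda_\mu$ occurs in $M(\kappa)$, then
$\mu=\kappa$.
\end{prop}

\begin{proof}
Otherwise, choose $\kappa>\mu$ minimal such that $\Lambda_\mu$ occurs in
$M(\kappa)$. Then $\Lambda_\mu$ occurs in $R(\kappa)$, and therefore in
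$Y=R(\kappa)^\tau$.

All weights of $Y$ are $<\kappa$, so $\bigoplus_{\lambda>\mu}Y_\lambda$
is finite-dimensional. Choose a basis $y_1,\dots,y_r$ of it consisting
of weight vectors, with higher weights listed before lower ones. Put
$Z_t=\U y_1+\dots+\U y_t$ and $Z_0=0$. Then $E_iy_t\in Z_{t-1}$ for all
$i$, so $Z_t/Z_{t-1}$ is a quotient of some $M(\lambda)$ with
$\mu<\lambda<\kappa$. By the minimality of $\kappa$, the module
$\Lambda_\mu$ does not occur in $Z_r$. So it occurs in $Y/Z_r$, and
$Y_\mu\not\subset Z_r$. Since $Z_r$ contains every $Y_{\mu+\alpha_i}$,
it follows that
\[
 \sum_iF_iY_{\mu+\alpha_i}\ne Y_\mu .
\]
Take a nonzero $u\in R(\kappa)_\mu$ orthogonal to the left side. By the
definition of $\tau$, we have $E_iu=0$ for all $i$. This contradicts
Proposition \ref{reflect}.
\end{proof}

\begin{cor}\label{ss}
Every finite-dimensional weight module is a direct sum of modules
$\Lambda_\lambda$ with $\lambda\in X^+$.
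\end{cor}

\begin{proof}
A nonzero finite-dimensional weight module contains a maximal vector,
and the weight of any such vector is dominant by Lemma \ref{sl2}(i). So
the simple ones have the form $\Lambda_\lambda$ with $\lambda\in X^+$.

Next, a nonzero finite-dimensional quotient of $M(\kappa)$ is simple.
Indeed, a nonzero submodule of it contains a maximal vector, of
dominant weight $\mu$ say. Then $\Lambda_\mu$ occurs in $M(\kappa)$, so
$\mu=\kappa$ by Proposition \ref{occur}, and the vector generates the
whole quotient.

It remains to split an extension $0\to\Lambda_\mu\to
V\to\Lambda_\lambda\to0$ of finite-dimensional weight modules. Applying
$\tau$ if necessary, we may assume that $\mu\not>\lambda$. Then no
$\lambda+\alpha_i$ is a weight of $V$. So a vector $m\in V_\lambda$ with
nonzero image in $\Lambda_\lambda$ is maximal. By the previous
paragraph $\U m$ is simple, and hence maps isomorphically onto
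$\Lambda_\lambda$.
\end{proof}

\section{Generalized $q$-Schur algebras}\label{GqSA}

\begin{lem}\label{weights}
For $\lambda\in X^+$, the set of weights of $\Lambda_\lambda$ is stable
under $W$. If $\lambda\in\pi$, it is contained in $W\pi$.
\end{lem}

\begin{proof}
The vector $F_i^{\lambda_i+1}\eta_\lambda$ generates a proper submodule
of $M(\lambda)$, by Lemma \ref{sl2}(iii), so it vanishes in
$\Lambda_\lambda$. By Lemma \ref{sl2}(iv), $F_i$ is nilpotent on every
vector of $\Lambda_\lambda$. So is $E_i$, since all weights are
$\le\lambda$. Let $m\ne0$ have weight $\nu$. If $\nu_i\ge0$, then
$F_i^{\nu_i}m\ne0$ by Lemma \ref{sl2}(ii), so $s_i\nu$ is a weight. If
$\nu_i<0$, apply the same lemma to the weight module obtained by
interchanging the $E$'s with the $F$'s and negating all weights. This
proves $W$-stability. Each weight is therefore conjugate to a dominant
weight $\le\lambda$, and the second claim follows by saturation.
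\end{proof}

\begin{thm}\label{main}
The action on the modules $\Lambda_\lambda$ gives an isomorphism
\[
 \Sch(\pi)\longrightarrow\prod_{\lambda\in\pi}\End_k(\Lambda_\lambda).
\]
Thus $\Sch(\pi)$ is semisimple, its simple modules are the
$\Lambda_\lambda$ with $\lambda\in\pi$, and its dimension is
$\sum_{\lambda\in\pi}(\dim\Lambda_\lambda)^2<\infty$.
\end{thm}

\begin{proof}
By \ref{relations}(a)--(c), $\Sch$ is spanned by the products
$F_{i_1}\cdots F_{i_r}E_{j_1}\cdots E_{j_s}1_\lambda$. By
\ref{relations}(b), such a product is zero when $r$ or $s$ is at least
$|W\pi|$. So $\Sch$ is finite-dimensional.

By \ref{weightmodules} and Corollary \ref{ss}, the regular module is
semisimple, and each simple $\Sch$-module is a $\Lambda_\lambda$ with
$\lambda\in X^+\cap W\pi=\pi$. Conversely, each $\Lambda_\lambda$ with
$\lambda\in\pi$ is an $\Sch$-module, by Lemma \ref{weights}. These
modules are pairwise non-isomorphic. Each is generated by a
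one-dimensional weight space, so it has only scalar endomorphisms.
Wedderburn's theorem completes the proof.
\end{proof}

\subsection{}\label{theta}
The regular $\Sch$-module is a weight module. Hence there is a
homomorphism
\[
 \theta\colon\U\to\Sch,\qquad E_i\mapsto E_i,\quad F_i\mapsto F_i,\quad
 K_i\mapsto\sum_{\lambda\in W\pi}q_i^{\lambda_i}1_\lambda ,
\]
and $\U$ acts through $\theta$ on every $\Sch$-module.

A finite-dimensional $\U$-module \emph{belongs to $\pi$} if each of its
composition factors is a $\Lambda_\lambda$ with $\lambda\in\pi$. Such a
module is automatically a weight module. This is a rank one fact: each
$K_i$ is diagonalizable on any finite-dimensional module, by
\cite[2.3]{Jantzen} for $q\ne1$ and \cite[\S7]{Hum} for $q=1$. Let $I$
be the ideal of elements of $\U$ which kill all modules belonging to
$\pi$. The algebra $\U/I$ is the generalized $q$-Schur algebra; for
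$q=1$ it is Donkin's generalized Schur algebra over $k$.

\begin{thm}\label{UI}
The map $\theta$ induces an isomorphism $\U/I\simeq\Sch(\pi)$.
\end{thm}

\begin{proof}
The points $(q_1^{\lambda_1},\dots,q_n^{\lambda_n})$, for $\lambda\in
W\pi$, are distinct. By interpolation, each $1_\lambda$ is a polynomial
in the $\theta(K_i)$, so $\theta$ is surjective. A module belonging to
$\pi$ has its weights in $W\pi$, by Lemma \ref{weights}, and so is an
$\Sch$-module. Hence $\ker\theta\subset I$. Conversely, $I$ kills every
$\Lambda_\lambda$ with $\lambda\in\pi$, so $\theta(I)=0$ by Theorem
\ref{main}.
\end{proof}

\section{The algebra $\Ud/\Ud[P]$}\label{modified}

\subsection{}\label{defUdot}
In this section and the next, $(k,q)=(\Q(v),v)$. Lusztig's modified
algebra $\Ud$ is spanned by elements $u1_\lambda$, with $u\in\U$ and
$\lambda\in X$, where the $1_\lambda$ are orthogonal idempotents. A
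$\Ud$-module $Y$ with $Y=\bigoplus_\lambda1_\lambda Y$ is the same thing
as a weight module, $u1_\lambda$ acting as the projection onto
$Y_\lambda$ followed by $u$ \cite[23.1]{Lusztig}.

For $\lambda\in X^+$, let $\Ud[\ge\lambda]$ be the ideal of elements
which kill $\Lambda_\mu$ for all dominant $\mu\not\ge\lambda$. Put
\[
 P=X^+-\pi,\qquad \Ud[P]=\sum_{\lambda\in P}\Ud[\ge\lambda].
\]
These are the ideals so denoted in \cite[Chapter 29]{Lusztig}. They are
introduced there by means of the canonical basis, and the two
descriptions agree by \cite[29.1.3]{Lusztig}. Our proof uses only the
description just given.

\begin{thm}\label{Udot}
The map $\dot\theta\colon u1_\lambda\mapsto\theta(u)1_\lambda$ induces
an isomorphism $\Ud/\Ud[P]\simeq\Sch(\pi)$.
\end{thm}

\begin{proof}
The map $\dot\theta$ describes the action of $\Ud$ on the regular
$\Sch$-module. It is a surjective homomorphism, and $\Ud$ acts through
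it on every $\Sch$-module. If $\lambda\in P$ and $\mu\in\pi$, then
$\mu\not\ge\lambda$ by saturation. So $\Ud[P]$ kills every
$\Lambda_\mu$ with $\mu\in\pi$, and $\Ud[P]\subset\ker\dot\theta$ by
Theorem \ref{main}.

Let $\nu\in X-W\pi$, and let $\lambda\in P$ be its dominant conjugate.
Suppose that $1_\nu\Lambda_\mu\ne0$ with $\mu\in X^+$. Then $\lambda$ is
a weight of $\Lambda_\mu$, by Lemma \ref{weights}, so $\mu\ge\lambda$.
This shows that $1_\nu\in\Ud[\ge\lambda]\subset\Ud[P]$. Consequently
the algebra $\Ud/\Ud[P]$ has an identity element, and as a left module
it has all its weights in $W\pi$. It is therefore an $\Sch$-module, and
is killed by $\ker\dot\theta$. Acting on the identity, we find that
$\ker\dot\theta\subset\Ud[P]$.
\end{proof}

\section{Change of base ring}\label{basechange}

\subsection{}\label{canonical}
Let $\A=\Z[v,v^{-1}]$, and let ${}_\A\Ud$ be the $\A$-subalgebra of
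$\Ud$ generated by the elements $E_i^r1_\lambda/[r]_i^!$ and
$F_i^r1_\lambda/[r]_i^!$. The following facts are due to Lusztig. The
canonical basis $\Bd=\bigsqcup_{\lambda\in X^+}\Bd[\lambda]$ is an
$\A$-basis of ${}_\A\Ud$ and contains every $1_\lambda$
\cite[25.2]{Lusztig}. The ideal $\Ud[\ge\lambda]$ is spanned by the
$\Bd[\mu]$ with $\mu\ge\lambda$ \cite[29.1]{Lusztig}. Finally, $\Bd$ is
a cellular basis in the sense of \cite{GL}, with cells $\Bd[\lambda]$
indexed by $X^+$ in the opposite order. This is the refined Peter--Weyl
theorem \cite[29.3.3]{Lusztig}, as rephrased in \cite[\S2]{Doty}. Put
${}_\A\Sch=\dot\theta({}_\A\Ud)$.

\begin{cor}
(i) The map $\dot\theta$ takes $\bigsqcup_{\lambda\in\pi}\Bd[\lambda]$
bijectively onto a cellular $\A$-basis of ${}_\A\Sch$.

(ii) For every homomorphism from $\A$ to a field $R$, the algebra
$R\otimes_\A{}_\A\Sch$ is quasihereditary.

(iii) For $R=\Q$ and $v\mapsto1$, this algebra is the classical algebra
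of \ref{relations}.
\end{cor}

\begin{proof}
The ideal $\Ud[P]$ is spanned by the $\Bd[\lambda]$ with $\lambda\in
P$, so (i) follows from Theorem \ref{Udot}.

Let $\lambda\in\pi$. The basis element $1_\lambda$ lies in
$\Ud[\ge\lambda]$ and does not kill $\Lambda_\lambda$, so it belongs to
$\Bd[\lambda]$. Since it is idempotent, the bilinear form of the cell
$\lambda$ takes the value $1$, and so is nonzero over $R$. By
\cite[(3.4), (3.10)]{GL}, the algebra $R\otimes_\A{}_\A\Sch$ is
quasihereditary and has $|\pi|$ simple modules.

In (iii), the algebra is generated by the $E_i,F_i,1_\lambda$, which
satisfy \ref{relations} with $q=1$. It is thus a quotient of the
classical algebra. The latter is semisimple with $|\pi|$ simple modules
by Theorem \ref{main}, so a proper quotient would have fewer.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Donkin} S.~Donkin, \emph{On Schur algebras and related
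algebras I}, J. Algebra \textbf{104} (1986), 310--328.

\bibitem{Doty} S.~Doty, \emph{Presenting generalized $q$-Schur
algebras}, Represent. Theory \textbf{7} (2003), 196--213;
arXiv:math/0305208.

\bibitem{DG} S.~Doty and A.~Giaquinto, \emph{Cellular bases of
generalized $q$-Schur algebras}, Math. Proc. Cambridge Philos. Soc.
\textbf{162} (2017); arXiv:1012.5983.

\bibitem{DGS} S.~Doty, A.~Giaquinto and J.~Sullivan, \emph{On the
defining relations for generalized $q$-Schur algebras}, Adv. Math.
\textbf{221} (2009); arXiv:0801.0005.

\bibitem{GL} J.~J.~Graham and G.~I.~Lehrer, \emph{Cellular algebras},
Invent. Math. \textbf{123} (1996), 1--34.

\bibitem{Hum} J.~E.~Humphreys, \emph{Introduction to Lie Algebras and
Representation Theory}, Graduate Texts in Math. 9, Springer, 1972.

\bibitem{HumO} J.~E.~Humphreys, \emph{Representations of Semisimple Lie
Algebras in the BGG Category $\mathcal O$}, Graduate Studies in Math.
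94, Amer. Math. Soc., 2008.

\bibitem{Jantzen} J.~C.~Jantzen, \emph{Lectures on Quantum Groups},
Graduate Studies in Math. 6, Amer. Math. Soc., 1996.

\bibitem{Lusztig} G.~Lusztig, \emph{Introduction to Quantum Groups},
Progress in Math. 110, Birkh\"auser, 1993.

\bibitem{Verma} D.-N.~Verma, \emph{Structure of certain induced
representations of complex semisimple Lie algebras}, Bull. Amer. Math.
Soc. \textbf{74} (1968), 160--166.

\end{thebibliography}
\end{document}
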